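\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\bbL}{\mathbb L}\newcommand{\bbK}{\mathbb K}
\newcommand{\xv}{\mathbf x}\newcommand{\Xv}{\mathbf X}\newcommand{\kv}{\mathbf k}
\newcommand{\vv}{\mathbf v}\newcommand{\Kv}{\mathbf K}\newcommand{\Ks}{{\mathbf K_\star}}
\newcommand{\Kc}{{\mathbf K_\circ}}\newcommand{\Qv}{\mathbf Q}\newcommand{\bv}{\mathbf b}
\newcommand{\ev}{\mathbf e}\newcommand{\nv}{\mathbf n}\newcommand{\lv}{{\bm\ell}}
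\newcommand{\vh}{\bm{\mathfrak v}_1}\newcommand{\kh}{\bm{\mathfrak K}_2}
\newcommand{\kpar}{{k_\parallel}}\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\sX}{\mathscr X}\newcommand{\sE}{\mathscr E}\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}\newcommand{\fm}{\mathfrak m}\newcommand{\fj}{\mathfrak j}
\newcommand{\pA}{\mathsf A}\newcommand{\pD}{\mathsf D}\newcommand{\pG}{\mathsf G}
\newcommand{\pJ}{\mathsf J}\newcommand{\pR}{\mathsf R}
\newcommand{\edge}{\mathrm{edge}}\newcommand{\aug}{\mathrm{aug}}\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Err}{Err}
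\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp resolvent expansions for line defects of arbitrary slope]{Sharp resolvent expansions and edge states for honeycomb Schr\"odinger operators with line defects of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a honeycomb Schr\"odinger operator perturbed by a domain wall of amplitude $\delta$ and width $\delta^{-1}$ along a line of arbitrary slope. Amenoagbadji and Weinstein lifted this operator to three dimensions and approximated its rescaled resolvent, near the Dirac energy, by that of a truncated block-diagonal Dirac operator. Their error is $\cO(\delta^{1/4})$, and for irrational slopes the spectral parameter must stay away from the real axis. Under the same assumptions, we improve this theorem in two ways. First, we remove the truncation and obtain the error $\cO(\delta)$, in a stronger norm. This order is optimal, whereas for irrational slopes the error of the truncated formula is exactly of order $\delta^{1/4}$. Second, for the two-dimensional operator we prove an expansion with error $\cO(\delta)$, in weighted spaces, on and across the real axis. It holds in the part of the bulk gap where the effective model is unidirectional. At these energies the spectrum is purely absolutely continuous, and every energy carries exactly two independent edge states. They decay exponentially away from the edge, and neither grow nor decay along it. No arithmetic condition on the slope is required.
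\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
Let $\cH^0=-\Delta+V$ be a honeycomb Schr\"odinger operator on $\R^2$ with a \emph{Dirac point} at energy $E_D$. A periodic perturbation of size $\delta$ which breaks complex conjugation symmetry opens a gap of width proportional to $\delta$ about $E_D$. This article concerns the operator $\cH^\delta_\edge$ in which such a perturbation slowly changes sign across a line, the \emph{edge}.

If the edge is parallel to a lattice vector, Floquet--Bloch theory applies along it, and the states with energy in the gap are described in \cite{FLW16,D19,DW}. For the remaining, \emph{irrational}, directions no translation symmetry is left. Amenoagbadji and Weinstein \cite{AW} restore periodicity by adding a third variable, and their main theorem is a resolvent expansion for the resulting \emph{augmented} operator. We find the exact order of the error in this expansion. We then carry the expansion of the two-dimensional resolvent to real energies, where it determines the spectral type and the generalized eigenfunctions of $\cH^\delta_\edge$.

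\subsection{Mathematical framework}
Let $\Lambda=\Z\vv_1+\Z\vv_2$ be the equilateral triangular lattice, and define $\kv_1,\kv_2$ by $\kv_j\cdot\vv_l=1$ if $j=l$ and $0$ otherwise. For a slope $r\in\R$, the edge is $\R\vh$, where
\[
\vh:=\vv_1+r\vv_2,\qquad \kh:=-r\kv_1+\kv_2,\qquad \kh\cdot\vh=0 .
\]
We fix a \emph{domain wall function}, that is, a real $\kappa\in C^\infty(\R)$ with $\kappa'$ bounded and $\kappa(\pm\infty)=\pm1$. The edge operator is
\begin{equation}\label{eq:Hedge}
\cH^\delta_\edge:=-\Delta+V(\xv)+\delta\,\nabla\cdot\kappa(\delta\kh\cdot\xv)\,a(\xv)\,\sigma_2\nabla\quad\text{on }L^2(\R^2),
\end{equation}
where $a$ is periodic. The augmented operator $\cH^\delta_{\aug,\kpar}$ is obtained on replacing $\kh\cdot\xv$ by $\kh\cdot\xv+s$. It acts on functions of $(\xv,s)\in\R^3$ with parallel quasi-momentum $\kpar$.

Let $\Kv$ be a vertex of the Brillouin zone. For $\kpar=\Kv\cdot\vh$, the main theorem of \cite[Section 5.2]{AW} reads
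\begin{equation}\label{eq:AW}
\Big(\frac{\cH^\delta_{\aug,\kpar}-E_D}{\delta}-z\Big)^{-1}
=\cJ_\delta^*\,\one_{\bbL(\delta^{3/4})}\,(\cD^\delta-z)^{-1}\,\one_{\bbL(\delta^{3/4})}\,\cJ_\delta+\cO(\delta^{1/4})
\end{equation}
in the $L^2$ operator norm. Here $\cD^\delta$ is a direct sum of one-dimensional Dirac operators over a countable set $\bbL$, the projection $\one_{\bbL(\delta^{3/4})}$ discards some of them, and $z$ keeps a fixed distance from $\spec\cD^\delta$. For irrational $r$ this spectrum is the whole real line. The exponent $1/4$ is described in \cite{AW} as probably not sharp, and for rational edges the known exponent is $1/3$ \cite{DW}.

\begin{question}
What is the optimal accuracy of the Dirac approximation of the resolvent? For an irrational edge, does the approximation survive at real energies?
\end{question}

\subsection{Main contributions of the present article}
All results hold under the assumptions of \cite{AW}, uniformly for $r$ in bounded sets.

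\medskip\noindent
\textbf{The optimal error.} Theorem \ref{thm:sharp} states that if $\dist(z,\spec\cD^\delta)\ge\eta$ and $\delta\le c\eta$, then
\[
\Big(\frac{\cH^\delta_{\aug,\kpar}-E_D}{\delta}-z\Big)^{-1}
=\cJ_\delta^*(\cD^\delta-z)^{-1}\cJ_\delta+\cO(\delta/\eta^2)\quad\text{from }L^2\text{ to }H^1_\xv .
\]
Proposition \ref{prop:optimal} shows that the order $\delta$ cannot be improved for any $r$. It also shows that the error in \eqref{eq:AW} is bounded below by $c\delta^{1/4}$ for every irrational $r$, so the truncation has to be changed in order to do better.

\medskip\noindent
\textbf{Expansion across the real axis.} Let $\theta_\star$ be the distance from the zero eigenvalue of the transverse Dirac operator to the rest of its spectrum. For sufficiently steep walls, $(-\theta_\star,\theta_\star)$ is the entire rescaled bulk gap (Remark \ref{rmk:window}). Theorem \ref{thm:real} continues the rescaled resolvent of $\cH^\delta_\edge$ holomorphically across any compact subinterval of $(-\theta_\star,\theta_\star)$, to a depth independent of $\delta$. The continuation is approximated by a Dirac resolvent with error $\cO(\delta)$, with no loss as $\Im z\to0$.

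\medskip\noindent
\textbf{Edge states for every slope and every energy.} The introduction of \cite{AW} asks how the generalized eigenfunctions of $\cH^\delta_\edge$ behave along and across an irrational edge. Theorem \ref{thm:states} gives an answer on the intervals just described. At each energy, the polynomially bounded solutions form a space of dimension two. They are exponentially localized near the edge, and their mass per unit length is bounded above and below along the whole edge. These states account for all of the spectrum in the interval, which is purely absolutely continuous.

\subsection{Further discussion and future directions}
A sequel announced in \cite{AW} constructs quasiperiodic edge states for Diophantine $r$ and a dense set of energies. Theorem \ref{thm:states} covers all slopes and all energies in its window, and shows that there are no further states. It proves quasiperiodicity only for the sum of the squared moduli of the two states, however, so it does not contain the announced result. We also leave open the real energies with $|z|\ge\theta_\star$, where the effective model has modes travelling in both directions.

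\subsection{Motivation and previous work}
Dirac points of honeycomb operators were constructed in \cite{FW12}, and edge states of domain wall models in \cite{FLW16}. Resolvent expansions with a Dirac leading term were developed in \cite{DFW,D19,DW} and extended to irrational edges in \cite{AW}. From \cite{AW} we take the augmented operator, the operators $\cJ_\delta$ and $\cD^\delta$, and the Fourier analysis in $s$. Comparing the resolvent with a finite-rank model in each Floquet--Bloch fiber, with a bounded remainder, is the threshold approximation of Birman and Suslina \cite{BS}. For other operator error estimates in homogenization see \cite{ZP}, and see \cite{Bal} for topological models with a constant-coefficient principal part.

Exponential conjugation goes back to Combes and Thomas \cite{CT}. The principle that one-way propagation forces absolutely continuous edge spectrum, even under perturbations that do not decay, appears for magnetic half-planes in \cite{DP,FGW}, in the form of positive commutator estimates. Our one-sided weights are an analytic form of this principle. Gap filling at irrational edges is studied in \cite{G}. For lattice models, index arguments give the presence of absolutely continuous edge spectrum \cite{BW}, without excluding other spectral types.

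For Dirac operators with domain walls, Chen and Bal \cite{CB} prove a limiting absorption principle under decaying perturbations. Drouot \cite{D26} continues the resolvent meromorphically for a bent wall, in the same energy window as ours, using the splitting recalled in Section \ref{sec:planarDirac}. Both works use conservation of current, as we do. In our problem the difference between the true and the effective operator does not decay along the edge.

\subsection{Outline}
Sections \ref{sec:FB} and \ref{sec:operators} present the assumptions and the operators. The main theorems are stated in Section \ref{sec:main}. Section \ref{sec:twoscale} proves a general comparison of resolvents, from which Section \ref{sec:sharp} derives the sharp expansion. Sections \ref{sec:real} and \ref{sec:states} treat real energies and edge states. Appendix \ref{sec:HS} gives an application to the functional calculus.

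\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=*]
\item $\Omega$ is the unit cell of $\Lambda$, normalized to have area one, and $\Lambda^*:=2\pi(\Z\kv_1+\Z\kv_2)$.
\item $\Kv:=2\pi(\kv_1-\kv_2)/3$, $\Kv':=-\Kv$ and $\bbK:=(\Kv+\Lambda^*)\cup(\Kv'+\Lambda^*)$. The symbols $\Ks,\Kc$ range over $\{\Kv,\Kv'\}$.
\item $P:=-i\nabla_\xv$, $D_\zeta:=-i\partial_\zeta$, $\langle Z\rangle:=(1+Z^2)^{1/2}$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.
\item Inner products are antilinear in the first argument, the dot product is bilinear, and $\widehat g$ is the unitary Fourier transform of $g$.
\end{itemize}

\section{Floquet--Bloch theory and Dirac points}\label{sec:FB}
\noindent
Let $L^2_\kv$ be the space of $u\in L^2_\loc(\R^2)$ with $u(\xv+\vv)=e^{i\kv\cdot\vv}u(\xv)$ for $\vv\in\Lambda$, with the norm of $L^2(\Omega)$. Define $H^q_\kv$ similarly. We write $\cH^0_\kv$ for $-\Delta+V$ on $L^2_\kv$; it has compact resolvent. We make the three assumptions of \cite[Section 2]{AW}. They are stated here together with their consequences \eqref{eq:sigma} and \eqref{eq:mass}, for which see \cite[Section 4.2]{AW}.

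\begin{assumption}[Dirac point]\label{A1}
The potential $V$ is smooth, real, $\Lambda$-periodic, even and invariant under rotation by $2\pi/3$. The number $E_D$ is a double eigenvalue of $\cH^0_\Ks$. Its eigenspace has an orthonormal basis, written as a row $\Phi^\Ks=(\Phi^\Ks_1,\Phi^\Ks_2)$ and viewed as an isometry $\C^2\to L^2_\Ks$, such that
\begin{equation}\label{eq:sigma}
\sigma^\Ks(\lv):=(\Phi^\Ks)^*\,(2\lv\cdot P)\,\Phi^\Ks=\upsilon^\Ks(\ell_1\sigma_1-\ell_2\sigma_2),\qquad\lv\in\C^2,
\end{equation}
where $\upsilon^{\Kv}=-\upsilon^{\Kv'}=\upsilon_D>0$.
\end{assumption}

\begin{assumption}[Omnidirectional no-fold condition]\label{A2}
If $\kv\notin\bbK$, then $E_D\notin\spec\cH^0_\kv$.
\end{assumption}

\begin{assumption}[Nondegeneracy]\label{A3}
The function $a$ is smooth, real, even and $\Lambda$-periodic. With $W_0:=\nabla\cdot a\sigma_2\nabla=\nabla a\cdot\sigma_2\nabla$, we have
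\begin{equation}\label{eq:mass}
(\Phi^\Ks)^*\,W_0\,\Phi^\Ks=\vartheta\sigma_3,
\end{equation}
where the real number $\vartheta$, which is the same for $\Kv$ and $\Kv'$, is nonzero.
\end{assumption}

\noindent
These assumptions are in force throughout. The first two hold in the strong binding regime \cite{FLW18}. Constants may depend on $V$, $a$ and $\kappa$ without mention.

\section{The augmented operator and the effective Dirac operators}\label{sec:operators}
\subsection{The augmented operator}
We recall the definitions of \cite{AW}. Set $\mathbf a_1:=(\vv_1,r)$, $\mathbf a_2:=(\vv_2,-1)$ and $\Sigma_\aug:=\R^3/(\Z\mathbf a_1+\Z\mathbf a_2)$. The space $L^2_\kpar(\Sigma_\aug)$ consists of the functions $F(\xv,s)$ with
\[
F(\cdot+\mathbf a_1)=e^{i\kpar}F,\qquad F(\cdot+\mathbf a_2)=F,\qquad\|F\|:=\|F\|_{L^2(\Omega\times\R)}<\infty .
\]
In $H^q_{\kpar,\xv}(\Sigma_\aug)$, the $\xv$-derivatives up to order $q$ are also square integrable. On $H^2_{\kpar,\xv}(\Sigma_\aug)$ we define
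\[
\cH^\delta_{\aug,\kpar}:=-\Delta_\xv+V(\xv)+\delta\,\nabla_\xv\cdot\kappa\big(\delta(\kh\cdot\xv+s)\big)a(\xv)\sigma_2\nabla_\xv .
\]

\subsection{The block-diagonal Dirac operator}
For $I=(\Kv_I,m)\in\bbL:=\{\Kv,\Kv'\}\times\Z$, define $\lambda_I\in\R$ and $\gamma_I\in[-\pi,\pi)$ by
\[
\lambda_I:=(\Kv_I-\Kv)\cdot\vv_2+2\pi m,\qquad\gamma_I\equiv(\Kv-\Kv_I)\cdot\vh-2\pi mr\pmod{2\pi}.
\]
Let $\bbL(\varepsilon):=\{I:|\gamma_I|\le\varepsilon\}$, and let $\one_{\bbL(\varepsilon)}$ be the corresponding coordinate projection in $\ell^2(\bbL;L^2(\R;\C^2))$. On this space we have the self-adjoint operator
\[
\cD^\delta(\mu):=\bigoplus_{I\in\bbL}\cD^{\Kv_I}(\mu+\delta^{-1}\gamma_I),\qquad
\cD^\Ks(\hat\mu):=\sigma^\Ks(\kh)D_\zeta+\hat\mu\,\sigma^\Ks(\kv_1)+\vartheta\kappa(\zeta)\sigma_3 .
\]
The operator $\cJ_\delta:L^2_{\Kv\cdot\vh}(\Sigma_\aug)\to\ell^2(\bbL;L^2(\R;\C^2))$ is defined through its adjoint:
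\[
(\cJ_\delta^*\alpha)(\xv,s):=\delta^{1/2}\sum_{I\in\bbL}e_I(\xv,s)\,\Phi^{\Kv_I}(\xv)\,\alpha_I\big(\delta(\kh\cdot\xv+s)\big),\qquad
e_I:=e^{i\gamma_I\kv_1\cdot\xv+i(\lambda_I+\Kv\cdot\vv_2)s}.
\]
We use the Wrapping Lemma of \cite[Section 6.3]{AW} in the following form:
\begin{equation}\label{eq:wrap}
\begin{gathered}
I\mapsto\Qv_I:=\Kv+\lambda_I\kh-\gamma_I\kv_1\in\Kv_I+\Lambda^*\ \text{ is a bijection}\\
\text{from }\bbL\text{ onto }\{\Qv\in\bbK:(\Kv-\Qv)\cdot\vh\in[-\pi,\pi)\}.
\end{gathered}
\end{equation}
Indeed, $(\Qv_I-\Kv_I)\cdot\vv_2=2\pi m$, $(\Qv_I-\Kv_I)\cdot\vv_1\in2\pi\Z$ and $(\Kv-\Qv_I)\cdot\vh=\gamma_I$. The other points of $\Kv_I+\Lambda^*$ with the same product with $\vv_2$ are $\Qv_I+2\pi n\kv_1$, $n\neq0$, and they violate the constraint.

\subsection{The planar Dirac operator and its unidirectional window}\label{sec:planarDirac}
The planar counterparts of $\cD^\delta$ and $\cJ^*_\delta$ act on pairs $\alpha=(\alpha_\Kv,\alpha_{\Kv'})$ of functions in $L^2(\R^2_\Xv;\C^2)$. With $\sigma:=\sigma^\Kv\oplus\sigma^{\Kv'}$, they are
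\[
\pD:=\sigma(-i\nabla_\Xv)+\vartheta\kappa(\kh\cdot\Xv)\sigma_3,\qquad
(\pJ_\delta^*\alpha)(\xv):=\delta\sum_\Ks\Phi^\Ks(\xv)\,\alpha_\Ks(\delta\xv).
\]
Let $\nv=(n_1,n_2):=\kh/|\kh|$ and $\ev:=\sgn(\vartheta)\,(n_2,-n_1)$. We use the slow coordinates along and across the edge,
\[
Y:=\ev\cdot\Xv,\qquad Z:=\nv\cdot\Xv,
\]
and also regard them as functions of $\xv$ through $\Xv=\delta\xv$. Then
\[
\pD=\sigma(\ev)D_Y+\pD_\perp,\qquad\pD_\perp:=\sigma(\nv)D_Z+\vartheta\kappa(|\kh|Z)\sigma_3 .
\]
As an operator in $Z$, $\pD_\perp$ is a dilation of $\cD^\Kv(0)\oplus\cD^{\Kv'}(0)$. Its essential spectrum is $\R\setminus(-|\vartheta|,|\vartheta|)$ \cite[Section 4.3]{AW}. Hence
\[
\theta_\star:=\dist\big(0,\ \spec\pD_\perp\setminus\{0\}\big)\in(0,|\vartheta|].
\]
By \eqref{eq:sigma}, $i\vartheta\sigma(\nv)\sigma_3=|\vartheta|\sigma(\ev)$. The equation $\pD_\perp\alpha=0$ therefore reads $\partial_Z\alpha=-|\vartheta|\upsilon_D^{-2}\kappa(|\kh|Z)\sigma(\ev)\alpha$. Its $L^2$ solutions are spanned by $\psi(Z)w_\Kv$ and $\psi(Z)w_{\Kv'}$, where $w_\Ks$ is a unit vector in the $\Ks$ component and
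\begin{equation}\label{eq:zeromode}
\sigma(\ev)w_\Ks=\upsilon_Dw_\Ks,\qquad
\psi(Z):=c_\psi\exp\Big(-\frac{|\vartheta|}{\upsilon_D}\int_0^Z\kappa(|\kh|Z')\,dZ'\Big),\qquad\|\psi\|_{L^2}=1 .
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\Ker\pD_\perp$, applied for each $Y$. It commutes with $\pD$, with $\sigma(\ev)$ and with functions of $Y$. Since $\sigma(\ev)$ anticommutes with $\pD_\perp$, we have $\|\pD\alpha\|^2=\upsilon_D^2\|D_Y\alpha\|^2+\|\pD_\perp\alpha\|^2$. Thus, as in \cite[Section 2]{D26},
\begin{equation}\label{eq:split}
\pD=\upsilon_DD_Y\ \text{ on }\Ran\Pi,\qquad|\pD|\ge\theta_\star\ \text{ on }\Ker\Pi .
\end{equation}
For compactly supported $f$, it follows that $(\pD-z)^{-1}f$ continues holomorphically in $L^2_\loc$ from $\pm\Im z>0$ to the strip $|\Re z|<\theta_\star$, as
\begin{equation}\label{eq:Gpm}
\pG_\pm(z)f:=\big(\pD|_{\Ker\Pi}-z\big)^{-1}(1-\Pi)f\ \pm\ \frac i{\upsilon_D}\int_{\pm(Y-Y')>0}e^{iz(Y-Y')/\upsilon_D}\,(\Pi f)(Y',Z)\,dY' .
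\end{equation}
For real $z$ we introduce the approximate edge states
\begin{equation}\label{eq:Psi0}
\Psi^0_\Ks:=\upsilon_D^{-1/2}\,\pJ_\delta^*\alpha^0_\Ks,\qquad\alpha^0_\Ks:=e^{izY/\upsilon_D}\,\psi(Z)\,w_\Ks .
\end{equation}

\begin{remark}\label{rmk:window}
If $\upsilon_D|\kh|\kappa'\ge|\vartheta|(1-\kappa^2)$, then $\theta_\star=|\vartheta|$. An example is $\kappa(\zeta)=\tanh(\zeta/l)$ with $0<l\le\upsilon_D|\kh|/|\vartheta|$. Indeed, $\pD_\perp$ exchanges the two eigenspaces of $\sigma(\ev)$, so the restrictions of $\pD_\perp^2$ to them have the same nonzero spectrum. On the negative eigenspace, $\pD_\perp^2=\upsilon_D^2D_Z^2+\vartheta^2\kappa^2+|\vartheta|\upsilon_D|\kh|\kappa'\ge\vartheta^2$.
\end{remark}

\section{Main theorems}\label{sec:main}
\subsection{The sharp resolvent expansion}
\begin{theorem}[Resolvent expansion with optimal error]\label{thm:sharp}
For every $L>0$ there are $c,C>0$ with the following property. Suppose that
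\[
|r|,|\mu|,|z|\le L,\qquad 0<\eta\le1,\qquad\dist\big(z,\spec\cD^\delta(\mu)\big)\ge\eta,\qquad0<\delta\le c\eta,
\]
and let $\kpar=\Kv\cdot\vh+\delta\mu$. Then $\cH^\delta_{\aug,\kpar}-E_D-\delta z$ is a bijection from $H^2_{\kpar,\xv}(\Sigma_\aug)$ onto $L^2_\kpar(\Sigma_\aug)$, and
\begin{equation}\label{eq:sharp}
\bigg\|\Big(\frac{\cH^\delta_{\aug,\kpar}-E_D}\delta-z\Big)^{-1}
-e^{i\delta\mu\kv_1\cdot\xv}\cJ_\delta^*\big(\cD^\delta(\mu)-z\big)^{-1}\cJ_\delta\,e^{-i\delta\mu\kv_1\cdot\xv}\bigg\|_{L^2_\kpar\to H^1_{\kpar,\xv}}\le\frac{C\delta}{\eta^2}.
\end{equation}
\end{theorem}

Let $\Err(\delta,\varepsilon)$ denote the $L^2\to L^2$ norm of the difference in \eqref{eq:sharp} when the Dirac resolvent is multiplied on both sides by $\one_{\bbL(\varepsilon)}$. Thus $\varepsilon=\pi$ means no truncation, and $\varepsilon=\delta^{3/4}$ is the choice of \cite{AW}.

\begin{proposition}[Optimality]\label{prop:optimal}
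Fix $L$ and $\eta$. There are $c',C',\varepsilon_1>0$ such that, under the hypotheses of Theorem \ref{thm:sharp}:
\begin{enumerate}[label=$(\alph*)$.]
\item for every $r$ and every $\varepsilon\in(0,\pi]$, we have $c'\delta\le\Err(\delta,\varepsilon)\le C'\delta/\varepsilon$;
\item if $r$ is irrational and $\delta\le\varepsilon\le\varepsilon_1$, then $\Err(\delta,\varepsilon)\ge c'\delta/\varepsilon$.
\end{enumerate}
\end{proposition}

\subsection{The expansion across the real axis, and edge states}
Let $\pA:=\delta^{-1}(\cH^\delta_\edge-E_D)$. For $0<\eta\le1$ with $2\eta<\theta_\star$, set
\[
\nu:=\eta/\upsilon_D,\qquad S_0:=(-\theta_\star+2\eta,\ \theta_\star-2\eta),\qquad
S_\pm:=\{z:\ \Re z\in S_0,\ -\eta/2<\pm\Im z<1\}.
\]

\begin{theorem}[Resolvent expansion on and across the real axis]\label{thm:real}
For $L>0$ and $0<\eta\le1$ there are $\delta_0,C>0$ such that the following holds whenever $|r|\le L$, $2\eta<\theta_\star$ and $0<\delta<\delta_0$. As a map from compactly supported $L^2$ functions to $H^2_\loc$, the resolvent $(\pA-z)^{-1}$ has a holomorphic continuation $\pR_\pm(z)$ from $\pm\Im z>0$ to $S_\pm$. For $z\in S_\pm$ and
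\[
\varphi=\pm\nu Y+t\langle Z\rangle,\qquad|t|\le\nu/4,
\]
the operator $\pA-z:e^\varphi H^2\to e^\varphi L^2$ is bijective, its inverse is the continuous extension of $\pR_\pm(z)$, and
\begin{equation}\label{eq:real}
\big\|e^{-\varphi}\big(\pR_\pm(z)-\pJ_\delta^*\,\pG_\pm(z)\,\pJ_\delta\big)e^{\varphi}\big\|_{L^2(\R^2)\to H^1(\R^2)}\le C\delta .
\end{equation}
\end{theorem}

For real $z$, let $\sN(z)$ be the space of polynomially bounded solutions $\Psi\in H^2_\loc(\R^2)$ of $\cH^\delta_\edge\Psi=(E_D+\delta z)\Psi$. To describe them near the position $Y_0\in\R$ on the edge, we use the norms
\[
\|u\|_{Y_0,t}^2:=\int_{\R^2}e^{-2\nu|Y-Y_0|-2t|Z|}\big(|u|^2+|\nabla u|^2\big)\,d\xv .
\]
Negative values of $t$ express transverse decay.

\begin{theorem}[Edge states and spectral type]\label{thm:states}
In the setting of Theorem \ref{thm:real}, after decreasing $\delta_0$ and increasing $C$, we have $\dim\sN(z)=2$ for every $z\in S_0$. Moreover, $\sN(z)$ has a basis $\Psi_j=\Psi_j(\cdot\,;z)$, $j=1,2$, with the following properties.
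\begin{enumerate}[label=$(\alph*)$.]
\item For every $Y_0\in\R$ there is a unitary $2\times2$ matrix $(c_{\Ks,j}(Y_0))$ such that
\[
\Big\|\Psi_j-\sum_\Ks c_{\Ks,j}(Y_0)\,\Psi^0_\Ks\Big\|_{Y_0,-\nu/4}\le C\delta,\qquad j=1,2.
\]
\item If $\Psi=d_1\Psi_1+d_2\Psi_2$ with $|d_1|^2+|d_2|^2=1$, then for all $\xv$ and $Y_0$,
\[
|\Psi(\xv)|\le Ce^{-\nu\delta|\nv\cdot\xv|/4},\qquad C^{-1}\le\int_{Y_0<\delta\ev\cdot\xv<Y_0+1}|\Psi|^2\,d\xv\le C .
\]
\item The interval $E_D+\delta S_0$ lies in the spectrum of $\cH^\delta_\edge$, which is purely absolutely continuous there. For compactly supported $f\in L^2$ and Borel sets $B\subset S_0$,
\[
\langle f,\one_B(\pA)f\rangle=\frac1{2\pi}\int_B\ \sum_{j=1,2}|\langle\Psi_j(\cdot\,;z),f\rangle|^2\,dz .
\]
\item The function $|\Psi_1|^2+|\Psi_2|^2$ is the restriction to $s=0$ of a continuous function on $\Sigma_\aug$. In particular, it is quasiperiodic along the edge.
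\end{enumerate}
\end{theorem}

\subsection{Strategy for the proofs}
\begin{enumerate}[label=(\arabic*).,leftmargin=*]
\item \emph{A general comparison, Section \ref{sec:twoscale}.} We approximate the unperturbed resolvent on a neighborhood of the Dirac points whose size does not depend on $\delta$, and add the wall through a resolvent identity. No cutoff then has to be optimized. The argument does not need the perturbation to be self-adjoint.
\item \emph{Complex quasi-momenta, Section \ref{sec:real}.} By \eqref{eq:split}, conjugation by $e^{\nu Y}$ moves the spectrum of $\pD$ near $S_0$ into the lower half-plane. The comparison therefore applies to the conjugated operators at real $z$, and no small divisors occur.
\item \emph{Edge states, Section \ref{sec:states}.} The jump $\pR_+-\pR_-$ yields a projection onto $\sN(z)$ which is $\cO(\delta)$-close to an operator of rank two. Conservation of current makes this local information uniform along the edge.
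\end{enumerate}

\section{Two-scale operators and a general resolvent comparison}\label{sec:twoscale}
\subsection{A common setting for the planar and augmented problems}
We treat two cases at once. Each has a physical space $\sX$, with Sobolev spaces $\sX^q$, an envelope space $\sE$, and an envelope momentum $p=(p_1,p_2)$ whose components are commuting self-adjoint operators. A \emph{profile} is a pair $u=(u^\Kv,u^{\Kv'})$, where $u^\Ks$ is a row of two smooth functions in $L^2_\Ks$.

\smallskip\noindent
\emph{Planar case.} Here $\sX^q=H^q(\R^2)$, $\sE=L^2(\R^2;\C^2)^2$, $p=-i\nabla_\Xv$, and
\[
\cI[u]\alpha:=\delta\sum_\Ks u^\Ks(\xv)\,\alpha_\Ks(\delta\xv).
\]
A \emph{slow function} is a function of $\Xv$. It acts on $\sX$ through $\Xv=\delta\xv$.

\smallskip\noindent
\emph{Augmented case.} Here $\sX^q=H^q_{\Kv\cdot\vh,\xv}(\Sigma_\aug)$ with $|r|\le L$, $\sE=\ell^2(\bbL;L^2(\R;\C^2))$, and
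\[
(p\alpha)_I:=(\kh D_\zeta+\delta^{-1}\gamma_I\kv_1)\alpha_I,\qquad
\cI[u]\alpha:=\delta^{1/2}\sum_Ie_I\,u^{\Kv_I}(\xv)\,\alpha_I\big(\delta(\kh\cdot\xv+s)\big).
\]
A slow function is a function of $\zeta$. It acts on $\sX$ through $\zeta=\delta(\kh\cdot\xv+s)$.

\smallskip
In both cases $\sE^1$ is the domain of $p$, with norm $\|\alpha\|_1:=\|\alpha\|+\|p\alpha\|$. Slow functions in $W^{1,\infty}$ are bounded on $\sE^1$ uniformly in $\delta$, and their $\xv$-gradients are $\cO(\delta)$. We set $J^*:=\cI[\Phi]$, so that $J$ is $\pJ_\delta$ or $\cJ_\delta$. We write $\sigma(\cdot)$ and $\langle\Phi,u\rangle$ for the block-diagonal operators on $\sE$ with blocks $\sigma^\Ks(\cdot)$ and $(\Phi^\Ks)^*u^\Ks$.

Let $\varepsilon_0>0$ be so small that $\varepsilon_0|\vh|<\pi$ for $|r|\le L$, and that distinct points of $\bbK$ are more than $3\varepsilon_0$ apart. It will be decreased once more in Lemma \ref{lem:free}, independently of $\delta$. Define
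\[
\chi:=\one_{\{|\delta p|\le\varepsilon_0\}},\qquad U:=J^*\chi,\qquad\text{so that}\quad\|1-\chi\|_{\sE^1\to\sE}\le\delta/\varepsilon_0 .
\]

\begin{lemma}[Properties of the two-scale operators]\label{lem:I}
Let $u$ be a profile.
\begin{enumerate}[label=$(\alph*)$.]
\item We have $\|\cI[u]\|_{\sE\to\sX}\le\sqrt2\,\|u\|_\infty$, and $P\,\cI[u]=\cI[Pu]+\delta\,\cI[u]\,p$ on $\sE^1$. If $f$ is smooth and periodic and $\fm$ is a bounded slow function, then $f\fm\,\cI[u]=\cI[fu]\,\fm$.
\item There is a unitary decomposition $\sX\simeq\int^\oplus L^2_{\kv(\omega)}\,d\omega$ in which $P$ and periodic multipliers act fiberwise. Call $\omega$ \emph{near} if $\kv(\omega)\in\Ks+\lv+\Lambda^*$ with $|\lv|\le\varepsilon_0$; this determines $\Ks$ and $\lv$. There is a unitary map $\alpha\mapsto\beta$ from $\Ran\chi$ onto $L^2(\{\omega\text{ near}\};\C^2)$ which preserves the label $\Ks$ and turns $\delta p$ into multiplication by $\lv$. For $\alpha\in\Ran\chi$, the fiber of $\cI[u]\alpha$ is
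\[
e^{i\lv\cdot\xv}\,u^\Ks(\xv)\,\beta(\omega)\ \text{ if $\omega$ is near},\qquad0\ \text{ otherwise}.
\]
\item We have $U^*U=\chi$, $\|U\|_{\sE\to\sX^2}\le C$, and $\|U^*\cI[u]-\langle\Phi,u\rangle\|_{\sE^1\to\sE}\le C\delta\|u\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$. In the planar case the bound is a change of variables. In the augmented case, use the variables $\xv\in\Omega$ and $\tau=\kh\cdot\xv+s$. Then
\[
e_I=e^{i\Kv\cdot(\xv+s\vv_2)}\,e^{i\lambda_I\tau}\,e^{-i\Qv_I\cdot\xv}.
\]
By \eqref{eq:wrap}, for fixed $\tau$ and $\Ks$ the functions $e_I$ with $\Kv_I=\Ks$ are orthonormal in $L^2(\Omega)$. Factor out $u^\Ks$, integrate in $\xv$ and then in $\tau$, and add the two values of $\Ks$. This gives the bound. The identities follow from the definitions and the product rule, by density.

$(b)$. In the planar case, take $\omega=\kv\in\R^2/\Lambda^*$ and the unitary Floquet--Bloch transform $f\mapsto(2\pi)^{-1}\sum_{\vv\in\Lambda}e^{-i\kv\cdot\vv}f(\xv+\vv)$. Poisson summation gives the claim with $\beta(\Ks+\lv)=\delta^{-1}\widehat\alpha_\Ks(\lv/\delta)$.

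In the augmented case, take $\omega=\lambda\in\R$, $\kv(\lambda)=\Kv+\lambda\kh$, and
\[
\widetilde F(\xv,\lambda):=(2\pi)^{-1/2}\int_\R F(\xv,s)\,e^{-i(\Kv\cdot\vv_2+\lambda)s}\,ds .
\]
This transform is unitary onto $\int^\oplus L^2_{\kv(\lambda)}d\lambda$, and it commutes with $P$ and with periodic multipliers \cite[Section 6.1]{AW}. For any $\alpha\in\sE$, the substitution $s=\tau-\kh\cdot\xv$ gives
\begin{equation}\label{eq:fiber}
\widetilde{\cI[u]\alpha}(\xv,\lambda)=\sum_Ie^{i\lv_I(\lambda)\cdot\xv}u^{\Kv_I}(\xv)\beta_I(\lambda),\qquad
\beta_I(\lambda):=\delta^{-1/2}\,\widehat\alpha_I\Big(\frac{\lambda-\lambda_I}\delta\Big),
\end{equation}
where $\lv_I(\lambda):=\kv(\lambda)-\Qv_I=\gamma_I\kv_1+(\lambda-\lambda_I)\kh$. The operator $\delta p$ multiplies $\beta_I$ by $\lv_I$. So $\alpha\in\Ran\chi$ exactly when each $\beta_I$ is supported in $\{|\lv_I|\le\varepsilon_0\}$. These sets are disjoint, because the $\Qv_I$ are distinct points of $\bbK$. They cover the near set: if $\Qv\in\bbK$ and $|\kv(\lambda)-\Qv|\le\varepsilon_0$, then $|(\Kv-\Qv)\cdot\vh|<\pi$, and $\Qv$ is one of the $\Qv_I$ by \eqref{eq:wrap}. We may therefore take $\beta=\sum_I\beta_I$.

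$(c)$. Part $(b)$ gives the bound on $U$ and the exact identity $U^*\cI[u]\chi=\langle\Phi,u\rangle\chi$. The case $u=\Phi$ is $U^*U=\chi$. In general,
$U^*\cI[u]-\langle\Phi,u\rangle=(U^*\cI[u]-\langle\Phi,u\rangle)(1-\chi)$, and we use $(a)$.
\end{proof}

\subsection{The unperturbed resolvent}
Set
\[
A_0:=\delta^{-1}(P\cdot P+V-E_D),\qquad R_0:=(A_0-i)^{-1},\qquad G_0:=(\sigma(p)-i)^{-1}.
\]
Since $\sigma(p)^2=\upsilon_D^2|p|^2$, we have $\|G_0\|_{\sE\to\sE^1}\le C$. Also, $G_0$ commutes with $\chi$.

\begin{lemma}\label{lem:free}
If $\varepsilon_0$ is small enough and $0<\delta\le\varepsilon_0$, then $R_0=UG_0U^*+\delta S$ with $\|S\|_{\sX\to\sX^2}\le C$.
\end{lemma}

\begin{proof}
We work in the fibers of Lemma \ref{lem:I}$(b)$, where $R_0$ acts as $\delta(\cH^0_\kv-E_D-i\delta)^{-1}$. On the set $\{\dist(\kv,\bbK)\ge\varepsilon_0\}$, Assumption \ref{A2} and compactness modulo $\Lambda^*$ give $\dist(E_D,\spec\cH^0_\kv)\ge c>0$. On the fibers that are not near, $R_0$ is therefore $\cO(\delta)$ from $L^2_\kv$ to $H^2_\kv$, while $UG_0U^*$ vanishes.

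On a near fiber, conjugate by $e^{i\lv\cdot\xv}$ and drop the label $\Ks$. The operator $\cH^0_\kv-E_D-i\delta$ becomes $h_0+h_1$ on $L^2_\Ks$, and $UG_0U^*$ becomes $\delta\,\Phi g\Phi^*$, where
\[
h_0:=\cH^0_\Ks-E_D,\qquad h_1:=2\lv\cdot P+|\lv|^2-i\delta,\qquad g:=(\sigma(\lv)-i\delta)^{-1}.
\]
With $\rho:=|\lv|+\delta$, we have $\|h_1\|_{H^2\to L^2}\le C\rho$, $\|g\|\le C/\rho$ and $\Phi^*h_1\Phi=g^{-1}+|\lv|^2$. Let $Q:L^2_\Ks\to H^2_\Ks$ be the reduced resolvent of $h_0$ at zero, so that $h_0Q=1-\Phi\Phi^*$. Put
\[
B_0:=\Phi g\Phi^*+Q(1-h_1\Phi g\Phi^*).
\]
From $L^2$ to $H^2$, the first term is $\cO(1/\rho)$ and the second is $\cO(1)$. Since $h_0\Phi=0$,
\[
(h_0+h_1)B_0=1+|\lv|^2\,\Phi g\Phi^*+h_1Q(1-h_1\Phi g\Phi^*)=1+\cO(\rho).
\]
As $\rho\le2\varepsilon_0$, the right side is invertible for small $\varepsilon_0$. The operator $h_0+h_1$ is invertible because $\delta\ne0$. Hence $(h_0+h_1)^{-1}=B_0(1+\cO(\rho))=\Phi g\Phi^*+\cO(1)$ from $L^2$ to $H^2$. Multiplying by $\delta$ completes the proof.
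\end{proof}

\subsection{Slow perturbations, not necessarily self-adjoint}
Let $\fm$ be a real slow function and $\bv$ a $\C^2$-valued slow function, both of $W^{1,\infty}$ norm at most $L_1$. Define, on $\sX^2$ and $\sE^1$ respectively,
\begin{align*}
A&:=\delta^{-1}\big[(P+\delta\bv)\cdot(1-\delta\,\fm\,a\,\sigma_2)(P+\delta\bv)+V-E_D\big],\\
D&:=\sigma(p)+M,\qquad M:=\sigma(\bv)+\vartheta\,\fm\,\sigma_3 .
\end{align*}
Constants may now depend on $L_1$.

\begin{lemma}\label{lem:W}
The difference $W:=A-A_0$ is a first-order differential operator with uniformly bounded coefficients, and $\|U^*WU-M\|_{\sE^1\to\sE}\le C\delta$.
\end{lemma}

\begin{proof}
Write $\widetilde P:=P+\delta\bv$. Because $\sigma_2$ is antisymmetric,
\[
\widetilde P\cdot\fm a\sigma_2\widetilde P=\big(P(\fm a)\big)\cdot\sigma_2\widetilde P-i\fm a\,[\widetilde P_1,\widetilde P_2],
\]
and the commutator is multiplication by a function of size $\cO(\delta^2)$. The $\xv$-gradients of $\fm$ and $\bv$ are $\cO(\delta)$. It follows that
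\[
W=2\bv\cdot P+\fm W_0+\delta W',
\]
where $W'$ is of first order with uniformly bounded coefficients. For $\alpha\in\sE^1$, Lemma \ref{lem:I}$(a)$ now gives
\[
WU\alpha=\sum_{j=1,2}\cI[2P_j\Phi]\,b_j\chi\alpha+\cI[W_0\Phi]\,\fm\chi\alpha+\cO(\delta\|\alpha\|_1)\quad\text{in }\sX .
\]
The vectors $b_j\chi\alpha$ and $\fm\chi\alpha$ have $\sE^1$ norm at most $C\|\alpha\|_1$. By Lemma \ref{lem:I}$(c)$, \eqref{eq:sigma} and \eqref{eq:mass}, we get $U^*WU\alpha=M\chi\alpha+\cO(\delta\|\alpha\|_1)=M\alpha+\cO(\delta\|\alpha\|_1)$.
\end{proof}

\begin{proposition}[General resolvent comparison]\label{prop:general}
There are $c,C>0$, depending on $L$ and $L_1$, with the following property in both the planar and the augmented case. Suppose that $|z|\le L_1$, that $D-z$ has an inverse $G$ with $\|G\|_{\sE\to\sE}\le1/\eta$, where $0<\eta\le1$, and that $0<\delta\le c\eta$. Then $A-z:\sX^2\to\sX$ is bijective, and
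\[
\|(A-z)^{-1}\|_{\sX\to\sX^2}\le C/\eta,\qquad\|(A-z)^{-1}-J^*GJ\|_{\sX\to\sX^1}\le C\delta/\eta^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Bounds on $G$.} Put $T:=W-(z-i)$ and $N:=M-(z-i)$. Then $A-z=(A_0-i)+T$ and $D-z=(\sigma(p)-i)+N$. The resolvent identities
\begin{equation}\label{eq:resid}
G=G_0-G_0NG=G_0-GNG_0
\end{equation}
imply
\begin{equation}\label{eq:Gbounds}
\|G\|_{\sE\to\sE^1}\le C/\eta,\qquad\|(1-\chi)G\|+\|G(1-\chi)\|\le C\delta/\eta .
\end{equation}
Lemma \ref{lem:W} and $U^*U=\chi$ give $\|U^*TU-N\|_{\sE^1\to\sE}\le C\delta$.

\medskip\noindent
\textbf{Step 2.} \emph{An approximate inverse.} Define $B:=R_0(1-TUGU^*)$. Substituting Lemma \ref{lem:free} and using \eqref{eq:resid}, we find
\[
B=UGU^*+B',\qquad B':=UG_0(N-U^*TU)GU^*+\delta S(1-TUGU^*).
\]
By Step 1, $\|B'\|_{\sX\to\sX^2}\le C\delta/\eta$ and $\|B\|_{\sX\to\sX^2}\le C/\eta$. Moreover,
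\[
(A-z)B=1-TUGU^*+TB=1+TB' .
\]
If $c$ is small, then $\|TB'\|\le C\delta/\eta\le1/2$. So $A-z$ has the right inverse
\begin{equation}\label{eq:series}
B\sum_{n\ge0}(-TB')^n=UGU^*+\cO(\delta/\eta^2)\quad\text{from }\sX\text{ to }\sX^2 .
\end{equation}
The data $(\fm,\overline\bv,\overline z)$ satisfy the same hypotheses, since their effective operator is $(D-z)^*$. The formal adjoint of $A-z$ therefore maps $\sX^2$ onto $\sX$. By integration by parts, $A-z$ is injective.

\medskip\noindent
\textbf{Step 3.} \emph{Removal of the cutoff.} We have
\[
J^*GJ-UGU^*=J^*(1-\chi)GJ+UG(1-\chi)J .
\]
Lemma \ref{lem:I}$(a)$ gives $\|J^*\alpha\|_{\sX^1}\le C(\|\alpha\|+\delta\|p\alpha\|)$. By \eqref{eq:Gbounds}, both terms are $\cO(\delta/\eta)$ from $\sX$ to $\sX^1$.
\end{proof}

\begin{remark}
The first $n$ terms of \eqref{eq:series} approximate the resolvent with error $\cO(\delta^n/\eta^{n+1})$. Unlike $J^*GJ$, they involve the full unperturbed resolvent $R_0$.
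\end{remark}

\section{Proof of the sharp expansion and of its optimality}\label{sec:sharp}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In the augmented case, take $\fm=\kappa$ and $\bv=\mu\kv_1$. Then $D=\cD^\delta(\mu)$ and
\[
A=e^{-i\delta\mu\kv_1\cdot\xv}\,\delta^{-1}\big(\cH^\delta_{\aug,\kpar}-E_D\big)\,e^{i\delta\mu\kv_1\cdot\xv}.
\]
As $D$ is self-adjoint, $\|(D-z)^{-1}\|\le1/\eta$. The theorem follows from Proposition \ref{prop:general}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
We keep these $A$ and $D$, and let constants depend on $\eta$. The projection $\one_{\bbL(\varepsilon)}$ commutes with $G$ and $G_0$.

\medskip\noindent
\textbf{Step 1.} \emph{The upper bound.} On the component $I$ we have $\delta p\cdot\vh=\gamma_I$. Hence $|p|\ge\varepsilon/(\delta|\vh|)$ for $I\notin\bbL(\varepsilon)$, and $\|(1-\one_{\bbL(\varepsilon)})G_0\|\le C\delta/\varepsilon$. By \eqref{eq:resid} the same bound holds with $G$ in place of $G_0$. Together with Theorem \ref{thm:sharp}, this gives $\Err(\delta,\varepsilon)\le C'\delta/\varepsilon$.

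\medskip\noindent
\textbf{Step 2.} \emph{The lower bound in $(a)$.} Choose $g\in L^2(\R)$ of norm one, supported in $\{\varepsilon_0<\lambda|\kh|<2\varepsilon_0\}$. No such $\lambda$ is near. For a large integer $n$, define $F$ by
\[
\widetilde F(\xv,\lambda)=g(\lambda)\,e^{i(\Kv+\lambda\kh+2\pi n\kv_1)\cdot\xv}.
\]
Then $\|F\|=1$ and $\|(A-\overline z)F\|\le Cn^2/\delta$. Since $1=\langle(A-\overline z)F,(A-z)^{-1}F\rangle$, we obtain
\[
\|(A-z)^{-1}F\|\ge c\,\delta\,n^{-2}.
\]
On the other hand, the adjoint of \eqref{eq:fiber} gives
\[
\|JF\|^2=\sum_{I\in\bbL}\big|(\Phi^{\Kv_I})^*e^{i(\Qv_I+2\pi n\kv_1)\cdot\xv}\big|^2\le Cn^{-6}.
\]
Indeed, the sum runs over Fourier coefficients of the smooth functions $\Phi^\Ks$ at distinct frequencies. These have modulus at least $cn$, because $(\Qv_I+2\pi n\kv_1)\cdot\vh=\Kv\cdot\vh-\gamma_I+2\pi n$. Furthermore $\chi JF=U^*F=0$, so \eqref{eq:Gbounds} yields $\|J^*\one_{\bbL(\varepsilon)}GJF\|\le C\delta n^{-3}$. Fixing $n$ large enough proves $(a)$.

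\medskip\noindent
\textbf{Step 3.} \emph{The lower bound in $(b)$.} For irrational $r$ the $\gamma_I$ are dense in $[-\pi,\pi)$, so there is $I$ with $\varepsilon<|\gamma_I|<2\varepsilon$. Let $\alpha\in\sE$ be a unit vector whose only nonzero component is $\alpha_I$, with $\widehat\alpha_I$ supported in $[-1,1]$. On this vector $|\delta p|\le C\varepsilon$. If $\varepsilon_1$ is small, then $\chi\alpha=\alpha$, and so $\|J^*\alpha\|=1$.

Put $\beta:=(D-z)\alpha$ and $F:=U\beta$. Then $\|F\|\le\|\beta\|\le C\varepsilon/\delta$. Since $\chi(JF-\beta)=0$, \eqref{eq:Gbounds} gives $GJF=\alpha+\cO(\delta\|\beta\|)$. Using $\one_{\bbL(\varepsilon)}\alpha=0$ and Theorem \ref{thm:sharp}, we obtain
\[
(A-z)^{-1}F-J^*\one_{\bbL(\varepsilon)}GJF=J^*\alpha+\cO(\varepsilon).
\]
For small $\varepsilon_1$ the right side has norm at least $1/2$. Dividing by $\|F\|$ proves $(b)$.
\end{proof}

\section{Continuation of the expansion across the real axis}\label{sec:real}
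\noindent
From now on we are in the planar case, with $\fm=\kappa(\kh\cdot\Xv)$, and constants may depend on $L$ and $\eta$. Let $\varphi$ be a real slow function with $\nabla_\Xv\varphi\in W^{1,\infty}$. The differential operators
\[
\pA_\varphi:=e^{-\varphi}\pA e^{\varphi},\qquad\pD_\varphi:=e^{-\varphi}\pD e^\varphi=\pD-i\sigma(\nabla_\Xv\varphi)
\]
are the operators $A$ and $D$ of Section \ref{sec:twoscale} for $\bv=-i\nabla_\Xv\varphi$.

\begin{lemma}\label{lem:weight}
Let $\Re z\in S_0$ and $\varphi=\varphi_0(Y)+t\langle Z\rangle$, where $|\varphi_0'|\le\nu$ and $|t|\le\nu/4$. Suppose that, for one choice of sign, $\pm(\Im z+\upsilon_D\varphi_0')\ge\eta/2$ on $\R$. Then $\pD_\varphi-z$ is invertible and $\|(\pD_\varphi-z)^{-1}\|\le4/\eta$.
\end{lemma}

\begin{proof}
First let $t=0$, so that $\pD_\varphi=\pD-i\varphi_0'\sigma(\ev)$ commutes with $\Pi$. By \eqref{eq:zeromode} and \eqref{eq:split}, on $\Ran\Pi$ we have
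\[
\pD_\varphi-z=(\upsilon_DD_Y-\Re z)-i(\Im z+\upsilon_D\varphi_0').
\]
Taking imaginary parts of quadratic forms shows that this operator and its adjoint are bounded below by $\eta/2$. On $\Ker\Pi$ we have $\|(\pD-z)^{-1}\|\le1/(2\eta)$ and $\|\varphi_0'\sigma(\ev)\|\le\eta$, so $\pD_\varphi-z$ has an inverse of norm at most $1/\eta$ there. Thus $\|(\pD_\varphi-z)^{-1}\|\le2/\eta$ when $t=0$. The term $t\langle Z\rangle$ adds a perturbation of norm at most $\upsilon_D|t|\le\eta/4$, and a Neumann series completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We treat the sign $+$; the other is symmetric. Let $z\in S_+$ and $\varphi=\nu Y+t\langle Z\rangle$. Since $\Im z+\upsilon_D\nu>\eta/2$, Lemma \ref{lem:weight} and Proposition \ref{prop:general} apply for $\delta<\delta_0$. They show that $\pA_\varphi-z:H^2\to L^2$ is bijective, with uniformly bounded inverse, and that
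\begin{equation}\label{eq:conj}
\|(\pA_\varphi-z)^{-1}-\pJ_\delta^*(\pD_\varphi-z)^{-1}\pJ_\delta\|_{L^2\to H^1}\le C\delta .
\end{equation}
Define $\pR_+(z):=e^\varphi(\pA_\varphi-z)^{-1}e^{-\varphi}$. It is holomorphic in $S_+$ and inverts $\pA-z:e^\varphi H^2\to e^\varphi L^2$. These spaces increase with $t$, so by injectivity the definitions for different $t$ are consistent.

We next identify $\pR_+$ with the resolvent. Let $\Im z>\eta/2$ and $\varphi_1:=-\log(1+e^{-\nu Y})$. Then $0<\varphi_1'<\nu$, so Lemma \ref{lem:weight} and Proposition \ref{prop:general} also apply to $\varphi_1$. For compactly supported $f$, the equation $(\pA-z)u=f$ thus has a solution
\[
u\in e^{\varphi_1}H^2\subset H^2\cap e^{\nu Y}H^2 .
\]
Uniqueness in each of the last two spaces gives $(\pA-z)^{-1}f=u=\pR_+(z)f$. By analyticity this equality holds on all of $S_+\cap\{\Im z>0\}$.

The same argument shows that $e^\varphi(\pD_\varphi-z)^{-1}e^{-\varphi}$ continues $(\pD-z)^{-1}$, so it equals $\pG_+(z)$. Since $\pJ_\delta$ and $\pJ_\delta^*$ commute with multiplication by slow functions, \eqref{eq:conj} is \eqref{eq:real}.
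\end{proof}

\section{Edge states, proof of Theorem \ref{thm:states}}\label{sec:states}
\noindent
Fix $z\in S_0$ and write $\pR_\pm=\pR_\pm(z)$. Let $\sV_t$ be the Banach space with norm $\|\cdot\|_{Y_0,t}$; as a set it does not depend on $Y_0$. All estimates below are uniform in $Y_0\in\R$, $z\in S_0$ and $|t|\le\nu/4$. Since $\nu<|\vartheta|/(2\upsilon_D)$, \eqref{eq:zeromode} gives $|\psi|+|\psi'|\le Ce^{-\nu|Z|}$. In particular $\|\Psi^0_\Ks\|_{Y_0,-\nu/4}\le C$.

The equation $(\pA-z)\Psi=0$, multiplied by $\delta$, has principal part $-\Delta$ and uniformly bounded coefficients. Its solutions therefore satisfy the interior estimate
\begin{equation}\label{eq:interior}
|\Psi(\xv)|+\|\Psi\|_{H^2(B(\xv,1))}\le C\|\Psi\|_{L^2(B(\xv,2))}.
\end{equation}
Let $\sN'$ be the space of $H^2_\loc$ solutions that belong to $\sV_{\nu/4}$. By \eqref{eq:interior}, $\sN(z)\subset\sN'$. We work with $\sN'$, and see in Step 4 that the two spaces coincide.

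\medskip\noindent
\textbf{Step 1.} \emph{A reproducing formula.} Fix a smooth nondecreasing function $h$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $h_{Y_0}:=h(Y-Y_0)$. Since $\pA-A_0$ is of first order with bounded coefficients,
\begin{equation}\label{eq:comm}
i[\pA,h_{Y_0}]=2h_{Y_0}'\,\ev\cdot P+\delta q_{Y_0},
\end{equation}
where $q_{Y_0}$ is a uniformly bounded function supported in the strip $\{Y_0\le Y\le Y_0+1\}$. Define
\[
\cP:=(\pR_+-\pR_-)[\pA,h_{Y_0}],\qquad\fj_{Y_0}(u,v):=\langle u,\,i[\pA,h_{Y_0}]v\rangle .
\]
The Hermitian form $\fj_{Y_0}$ is the current through the strip. It satisfies $|\fj_{Y_0}(u,v)|\le C\|u\|_{Y_0,-t}\|v\|_{Y_0,t}$.

Let $\Psi\in\sN'$. By \eqref{eq:interior}, $h_{Y_0}\Psi\in e^{\nu Y+\nu\langle Z\rangle/4}H^2$ and $(1-h_{Y_0})\Psi\in e^{-\nu Y+\nu\langle Z\rangle/4}H^2$. The operator $\pA-z$ maps these two functions to $[\pA,h_{Y_0}]\Psi$ and $-[\pA,h_{Y_0}]\Psi$. Theorem \ref{thm:real} therefore gives $h_{Y_0}\Psi=\pR_+[\pA,h_{Y_0}]\Psi$ and $(1-h_{Y_0})\Psi=-\pR_-[\pA,h_{Y_0}]\Psi$. Adding them, we obtain
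\begin{equation}\label{eq:reproduce}
\Psi=\cP\Psi,\qquad\Psi\in\sN' .
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{Expansion of $\cP$.} By \eqref{eq:Gpm} and \eqref{eq:Psi0},
\[
\pJ_\delta^*\big(\pG_+(z)-\pG_-(z)\big)\pJ_\delta f=i\sum_\Ks\Psi^0_\Ks\,\langle\Psi^0_\Ks,f\rangle
\]
for compactly supported $f$. By density this also holds for $f\in e^{t|Z|}L^2$ supported in the strip. Estimate \eqref{eq:real} is unchanged if $Y$ is replaced by $Y-Y_0$ in the weight, and $e^{-\nu|Y-Y_0|}\le e^{\mp\nu(Y-Y_0)}$. With \eqref{eq:comm}, we conclude that
\begin{equation}\label{eq:P0}
\|\cP-\cP_0\|_{\sV_t\to\sV_t}\le C\delta,\qquad\text{where}\quad\cP_0u:=\sum_\Ks\fj_{Y_0}(\Psi^0_\Ks,u)\,\Psi^0_\Ks .
\end{equation}

We also claim that, as $2\times2$ matrices,
\begin{equation}\label{eq:gram}
\big(\fj_{Y_0}(\Psi^0_\Ks,\Psi^0_\Kc)\big)=\mathrm{Id}+\cO(\delta),\qquad
\big(\langle\Psi^0_\Ks,h_{Y_0}'\Psi^0_\Kc\rangle\big)=\upsilon_D^{-1}\,\mathrm{Id}+\cO(\delta).
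\end{equation}
Both involve only the strip. We may thus multiply the $\alpha^0_\Ks$ by a cutoff in $Y$ equal to one near the strip, which makes them uniformly bounded in $\sE^1$. Then $\pJ_\delta^*\alpha^0_\Ks=U\alpha^0_\Ks+\cO(\delta)$, and for a fixed profile $u$, Lemma \ref{lem:I}$(c)$ gives
\[
\big\langle\pJ_\delta^*\alpha^0_\Ks,\ \cI[u]\,h'_{Y_0}\alpha^0_\Kc\big\rangle
=\big\langle\alpha^0_\Ks,\ \langle\Phi,u\rangle\,h'_{Y_0}\alpha^0_\Kc\big\rangle+\cO(\delta).
\]
Since $\int h'=1$, the choice $u=\Phi$ proves the second claim. For the first, use \eqref{eq:comm} and Lemma \ref{lem:I}$(a)$, and take $u=2\ev\cdot P\Phi$. Then $\langle\Phi,u\rangle=\sigma(\ev)$, which multiplies $\alpha^0_\Kc$ by $\upsilon_D$.

\medskip\noindent
\textbf{Step 3.} \emph{Transverse decay and dimension.} For $\Psi\in\sN'$, let $c(\Psi)\in\C^2$ have the components $c_\Ks(\Psi):=\fj_{Y_0}(\Psi^0_\Ks,\Psi)$. By \eqref{eq:reproduce} and \eqref{eq:P0}, for small $\delta$,
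\[
\Psi=\sum_{n\ge0}(\cP-\cP_0)^n\,\cP_0\Psi\quad\text{in }\sV_{\nu/4}.
\]
Now $\cP_0\Psi\in\sV_{-\nu/4}$, and by \eqref{eq:P0} the series converges in this smaller space as well. Hence $\Psi\in\sV_{-\nu/4}$ and
\begin{equation}\label{eq:local}
\Big\|\Psi-\sum_\Ks c_\Ks(\Psi)\Psi^0_\Ks\Big\|_{Y_0,-\nu/4}\le C\delta\,|c(\Psi)| .
\end{equation}
In particular $\Psi\mapsto c(\Psi)$ is injective. It is also onto. Indeed, $\cP\Psi^0_\Ks$ belongs to $\sN'$, because $\pR_+$ and $\pR_-$ are both right inverses of $\pA-z$. By \eqref{eq:P0} and \eqref{eq:gram}, the two vectors $c(\cP\Psi^0_\Ks)$ are $\cO(\delta)$-close to the standard basis of $\C^2$. Thus $\dim\sN'=2$.

\medskip\noindent
\textbf{Step 4.} \emph{Conservation of current; parts $(a)$ and $(b)$.} By Step 3 and \eqref{eq:interior}, elements of $\sN'$ lie in $H^2$ of every strip $\{|Y|<\text{const}\}$. The function $g:=h_{Y_0}-h_{Y_1}$ is supported in such a strip. For $\Psi,\Psi'\in\sN'$, integration by parts gives
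\[
\fj_{Y_0}(\Psi,\Psi')-\fj_{Y_1}(\Psi,\Psi')=i\langle\Psi,(\pA-z)(g\Psi')\rangle=0 .
\]
So $\fj:=\fj_{Y_0}$, as a form on $\sN'$, does not depend on $Y_0$. By \eqref{eq:gram} and \eqref{eq:local}, for every $Y_0$,
\begin{equation}\label{eq:flux}
\fj(\Psi,\Psi)=(1+\cO(\delta))\,|c(\Psi)|^2 .
\end{equation}
Thus $\fj$ is an inner product on $\sN'$. We choose $\Psi_1,\Psi_2$ orthonormal for it.

By \eqref{eq:flux}, for every $Y_0$ the matrix with columns $c(\Psi_1),c(\Psi_2)$ has singular values $1+\cO(\delta)$. It is therefore within $\cO(\delta)$ of a unitary matrix, and \eqref{eq:local} gives $(a)$. The upper bounds in $(b)$ follow from $(a)$ and \eqref{eq:interior}. The lower bound follows from $(a)$ and the second claim in \eqref{eq:gram}. Elements of $\sN'$ are thus bounded, and $\sN'=\sN(z)$.

\medskip\noindent
\textbf{Step 5.} \emph{The spectral measure; part $(c)$.} Let $f\in L^2$ have compact support, and put $u_\pm:=\pR_\pm f\in e^{\pm\nu Y-\nu\langle Z\rangle/4}H^2$. Then $u_+-u_-\in\sN'$. Take $Y_0$ so negative and $Y_1$ so positive that $g=h_{Y_0}-h_{Y_1}$ equals one on the support of $f$. For $\Psi\in\sN(z)$,
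\[
\fj_{Y_0}(\Psi,u_+)-\fj_{Y_1}(\Psi,u_+)=i\big\langle\Psi,(\pA-z)(gu_+)-f\big\rangle=-i\langle\Psi,f\rangle .
\]
By $(b)$ and the weights on $u_\pm$, we have $\fj_{Y_0}(\Psi,u_+)\to0$ as $Y_0\to-\infty$, and $\fj_{Y_1}(\Psi,u_-)\to0$ as $Y_1\to+\infty$. Hence $\fj(\Psi,u_+-u_-)=i\langle\Psi,f\rangle$, that is,
\begin{equation}\label{eq:jump}
\big(\pR_+(z)-\pR_-(z)\big)f=i\sum_{j=1,2}\langle\Psi_j,f\rangle\,\Psi_j .
\end{equation}
The functions $\langle f,\pR_\pm(\cdot)f\rangle$ are holomorphic near $S_0$. By Stone's formula, the spectral measure of $f$ has on $S_0$ the continuous density $(2\pi i)^{-1}\langle f,(\pR_+-\pR_-)f\rangle$. With \eqref{eq:jump}, this is the formula in $(c)$. Since such $f$ are dense, the spectrum in $S_0$ is purely absolutely continuous. For each $z\in S_0$, the density is positive at $z$ for a suitable $f$, so $z\in\spec\pA$.

\medskip\noindent
\textbf{Step 6.} \emph{Quasiperiodicity; part $(d)$.} For $s\in\R$, let $\pA^s$ be obtained from $\pA$ by replacing $\kh\cdot\xv$ with $\kh\cdot\xv+s$. After a shift of $Z$, everything above applies to $\pA^s$ with the same constants. Let $\Psi^s_1,\Psi^s_2$ be the resulting basis. The kernel
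\[
\mathcal K^s(\xv,\xv'):=\sum_{j=1,2}\Psi_j^s(\xv)\,\overline{\Psi_j^s(\xv')}
\]
does not depend on the choice of orthonormal basis. For $\vv\in\Lambda$, the map $\Psi\mapsto\Psi(\cdot+\vv)$ sends solutions for $s$ to solutions for $s+\kh\cdot\vv$. It preserves $\fj$, because it only shifts $Y_0$. As $\kh\cdot\vv_1=-r$ and $\kh\cdot\vv_2=1$, the function $(\xv,s)\mapsto\mathcal K^s(\xv,\xv)$ is invariant under translation by $\mathbf a_1$ and $\mathbf a_2$.

It remains to prove that this function is continuous. The coefficients of $\pA^s$ are bounded and pointwise continuous in $s$. For $\varphi=\pm\nu Y$, the operators $\pA^s_\varphi-z:H^2\to L^2$ are therefore strongly continuous in $s$. Their inverses are uniformly bounded, hence also strongly continuous. By \eqref{eq:jump}, the integral of $\mathcal K^s$ against any product of test functions $f_1(\xv)f_2(\xv')$ is continuous in $s$. By $(b)$, \eqref{eq:interior} and Sobolev embedding, the kernels $\mathcal K^s$ are uniformly bounded and equicontinuous. The Arzel\`a--Ascoli theorem shows that $s\mapsto\mathcal K^s$ is continuous for locally uniform convergence. This completes the proof of Theorem \ref{thm:states}.\qed

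\appendix
\section{Application to the functional calculus}\label{sec:HS}
\noindent
Appendix B of \cite{AW} proves, without a rate in $\delta$, that smooth functions of the rescaled augmented operator supported in the gap are approximated by the same functions of $\cD^\delta(\mu)$. Theorem \ref{thm:sharp} gives the rate $\cO(\delta)$, for any compact support.

\begin{corollary}
Let $w\in C_0^\infty(\R)$ and $L>0$. For $|r|,|\mu|\le L$, $0<\delta\le1$ and $\kpar=\Kv\cdot\vh+\delta\mu$,
\[
\Big\|w\Big(\frac{\cH^\delta_{\aug,\kpar}-E_D}\delta\Big)-e^{i\delta\mu\kv_1\cdot\xv}\cJ_\delta^*\,w\big(\cD^\delta(\mu)\big)\,\cJ_\delta\,e^{-i\delta\mu\kv_1\cdot\xv}\Big\|_{L^2\to L^2}\le C_{w,L}\,\delta .
\]
\end{corollary}

\begin{proof}
For $z$ in a bounded set with $0<|\Im z|\le1$, the difference of resolvents in \eqref{eq:sharp} has $L^2$ operator norm at most $C\delta|\Im z|^{-2}$. If $\delta\le c|\Im z|$, this is Theorem \ref{thm:sharp}. Otherwise it follows from the trivial bound $C/|\Im z|$ on each term. Insert this estimate in the Helffer--Sj\"ostrand formula \cite{Dav},
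\[
w(A)=\frac1\pi\int_\C\partial_{\overline z}\widetilde w(z)\,(A-z)^{-1}\,d\Re z\,d\Im z,
\]
where $\widetilde w$ is an almost analytic extension of $w$, compactly supported in $\{|\Im z|\le1\}$, with $|\partial_{\overline z}\widetilde w|\le C|\Im z|^2$.
\end{proof}

\end{document}
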